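# Guaranteed bounds for energy differences: error cancellation without a spectral gap

Claude

*Autonomous unpublished manuscript*

## Abstract

Two self-adjoint operators with compact resolvent are discretized in the same conforming space, and we estimate the error on the difference between the sums of their first $N$ eigenvalues. If the operators differ by rank $r$, this error is at most $r\varepsilon\,(5+\log(\Lambda/\varepsilon))$. Here $\Lambda$ is an energy cutoff and $\varepsilon$ is a squared best approximation error on the eigenspace below $\Lambda$. The bound involves neither $N$ nor any spectral gap, and it is sharp up to a constant. It becomes a guaranteed *a posteriori* bound when $\varepsilon$ is estimated by the largest eigenvalue of the Gram matrix of the residuals. For Schrödinger operators whose potentials differ in a bounded region, we deduce that finite elements and planewaves approximate the energy difference at the rate of a single eigenvalue, up to logarithms. This holds uniformly in the size of the system, for metals as well as insulators. The result extends to a nonconvex Kohn–Sham model that is self-consistent in a bounded region.

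## 1 Introduction

The output of an electronic structure calculation is usually a difference of two energies, such as a reaction energy or the formation energy of a defect. The discretization error on each energy grows with the number $N$ of electrons. Large calculations are trusted because the two errors are expected to cancel.

Guaranteed bounds are available for each energy separately. Cancès, Dusson, Maday, Stamm, and Vohralík [7] bound the error on a sum of eigenvalues by the sum of the squared residual norms, with a prefactor involving the inverse of the gap at the edge of the cluster. See [13] for non-self-consistent Kohn–Sham equations and [4] for convex density functionals. Applied to a difference, such bounds grow with $N$. They also degenerate for metals, whose gap closes as the system grows.

The cancellation itself was studied by Cancès and Dusson [6], numerically for Kohn–Sham models and analytically for the lowest eigenvalue of a one-dimensional model with Dirac potentials. Dupuy [10] treated individual eigenvalues of three-dimensional Coulomb Hamiltonians. These are asymptotic results for a fixed system. They show that taking a difference improves the prefactor and leaves the rate unchanged. Size-independent results for defects in tight binding models use a positive temperature [8] or a gap [20]. To our knowledge, no previous bound on the discretization error of an energy difference is uniform in both the size and the gap.

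This article provides such a bound. Let $E_N(A)$ be the sum of the first $N$ eigenvalues of $A$, let $E_{Nh}(A)$ be its Galerkin approximation, and set
$$
\mathrm{Err}:=\big[E_{Nh}(A_1)-E_{Nh}(A_0)\big]-\big[E_N(A_1)-E_N(A_0)\big].
$$
If $A_1-A_0$ has rank $r$, Theorem 3.4 states that
$$
|\mathrm{Err}|\le r\,\varepsilon\Big(5+\log\frac\Lambda\varepsilon\Big).\tag{1.1}
$$
Here $\Lambda$ is at least four times the discrete Fermi levels $\lambda_{Nh}$, and $\varepsilon$ is the quantity that classically bounds the error on *one* eigenvalue below $\Lambda$. The approximation space and the strength of the perturbation are arbitrary. The logarithm cannot be removed (Theorem 3.5).

A local change of potential has infinite rank, and is treated in Section 4. On a $d$-dimensional torus, with sufficiently regular potentials and a bounded number of electrons per unit volume, we obtain
$$
|\mathrm{Err}|\le Ch^{2p}|\log h|^{d+2}\tag{1.2}
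$$
for finite elements of degree $p$, and a corresponding bound for planewaves. The constant depends neither on the volume nor on $N$, and no periodicity of the medium is assumed. Thus, when the errors on the two energies are of order $N$, the cancellation factor of [6] is $O(1/N)$. Table 1 lists the results.

| Perturbation | Result | Reference |
|---|---|---|
| Finite rank | Bound (1.1) and its sharpness | Theorems 3.4, 3.5 |
| Infinite rank | Bound in terms of an effective rank | Theorem 4.1 |
| Either | Guaranteed computable bounds | Theorem 5.1 |
| Local potential | Rates uniform in the size | Theorems 6.1, 6.2 |
| Local Kohn–Sham nonlinearity | Rate uniform in the size | Theorem 6.3 |

*Table 1: Main results. None assumes a spectral gap.*

Without a gap, the density matrix is unstable, so we cannot proceed by estimating its error. We instead interpolate linearly between the exact and discrete solution operators. Along this path the perturbation keeps a small rank, while the discretization error stays small in operator norm on the low-energy states. These two facts control the mixed difference $\mathrm{Err}$.

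Several ingredients have precedents. Lemma 3.1 is a Davis–Kahan argument [9]. Lemma 3.2 is an elementary estimate of the Besov type studied by Aleksandrov and Peller [1]. The geometric decay in the proof of Proposition 3.3 is a displacement rank argument [3]. Fast decay of singular values under local perturbations appears in [14], and the largest eigenvalue of the residual Gram matrix is closely related to the approximation defects of [12]. Bravyi and Gosset [5] showed that an impurity excites a number of bath modes that is logarithmic in the inverse gap, and that a small gap can be opened at a cost independent of the size of the bath. That mechanism, developed further in [2, 15], is related to ours.

## 2 Setting

### 2.1 The two eigenvalue problems

Let $\mathcal H$ be a real separable Hilbert space. Let $a_0,a_1$ be closed, symmetric, positive definite forms with the same dense domain $\mathcal V$, whose operators $A_0,A_1$ have compact resolvent. We drop the index $j\in\{0,1\}$ in statements about one operator. We write $\|u\|_a=a(u,u)^{1/2}$, denote the eigenvalues by $\lambda_1\le\lambda_2\le\cdots$, and set
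$$
E_N(A)=\sum_{i\le N}\lambda_i,\qquad \Gamma_\Lambda=\mathbf 1(A\le\Lambda).
$$
We say that $a_1-a_0$ has *rank at most $r$* if $\{u:(a_1-a_0)(u,\cdot)=0\}$ has codimension at most $r$ in $\mathcal V$. Changing a separable pseudopotential is an example. So is moving a Dirac potential in the model of [6], with $r=2$.

### 2.2 Conforming discretizations

Let $\mathcal V_h\subset\mathcal V$ be finite-dimensional, and let $A_h$ be the operator of the form $a$ on $\mathcal V_h$. Its orthonormal eigenpairs are $(\varphi_{ih},\lambda_{ih})$, with $\lambda_{ih}=+\infty$ for $i>\dim\mathcal V_h$. The sum $E_{Nh}(A)$ and the projector $\Gamma_{\Lambda h}$ are defined as above.

Let $T=A^{-1}$, let $T_h$ be $A_h^{-1}$ extended by zero to $\mathcal H$, and set $D=T-T_h$. By Galerkin orthogonality, $0\le D\le T$, and $S=D^{1/2}$ satisfies
$$
\|Sf\|=\|Tf-T_hf\|_a=\min_{v\in\mathcal V_h}\|Tf-v\|_a.\tag{2.1}
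$$

**Definition 2.1 (Approximation error below $\Lambda$).** We set
$$
\varepsilon_\Lambda(A):=\Lambda^2\|S\Gamma_\Lambda\|^2=\Lambda^2\max_{f\in\operatorname{Ran}\Gamma_\Lambda,\ \|f\|\le1}\ \min_{v\in\mathcal V_h}\|A^{-1}f-v\|_a^2 .
$$

This is a maximum over states, so it does not grow with their number. The ratio $\varepsilon_\Lambda/\Lambda^2$ is nondecreasing in $\Lambda$. Write $P^\perp=1-P$ for a projector $P$. The inequality $D\le T$ and the min–max principle give
$$
\|S\Gamma_\Lambda^\perp\|^2\le\frac1\Lambda,\qquad 0\le\frac1{\lambda_i}-\frac1{\lambda_{ih}}\le\frac{\varepsilon_\Lambda}{\Lambda^2}\quad\text{if }\lambda_i\le\Lambda.\tag{2.2}
$$

If $a_1-a_0$ has rank at most $r$, then so do $T_1-T_0$ and $T_{1h}-T_{0h}$. Indeed, $T_1f=T_0f$ whenever $(a_1-a_0)(T_0f,\cdot)=0$, and the same holds in $\mathcal V_h$.

### 2.3 Functional analysis setting

The trace and Hilbert–Schmidt norms are $\|\cdot\|_{\mathfrak S_1}$ and $\|\cdot\|_{\mathfrak S_2}$. For a compact operator $B$ with singular values $s_i(B)$, we set $t_m(B)=\sum_{i>m}s_i(B)^2$. This is the squared Hilbert–Schmidt distance from $B$ to the operators of rank at most $m$.

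For $X\ge0$ compact, let $\nu(x;X)$ count the eigenvalues larger than $x$. For $g\in L^1(0,\infty)$ vanishing near zero, set $\Phi_g(X)=\int_0^\infty g(x)\nu(x;X)\,dx$. If $X_1-X_0$ has rank at most $r$, the counting functions differ by at most $r$. Hence
$$
|\Phi_g(X_1)-\Phi_g(X_0)|\le r\|g\|_{L^1}.\tag{2.3}
$$

## 3 Finite-rank perturbations

### 3.1 Two operator estimates

**Lemma 3.1 (Change of low-energy space).** *Let $X\ge0$ and $Y=X+cD\ge0$ be compact, with $|c|\le1$. For $0<\alpha<b$, let $P=\mathbf 1(X\ge\alpha)$ and $Q=\mathbf 1(Y\ge b)$. Suppose that $\|SP^\perp\|\le e$ and $g:=b-\alpha-c_+e^2>0$. Then*
$$
\|SQ\|\le(1+e^2/g)\,\|SP\|.
$$

*Proof.* The operator $Z=P^\perp Q$ satisfies $ZY-(P^\perp YP^\perp)Z=cP^\perp DPQ$. We have $Y\ge b$ on $\operatorname{Ran}Q$ and $0\le P^\perp YP^\perp\le\alpha+c_+e^2$. Hence $g\|Z\|\le e\|SP\|$. Insert this in $\|SQ\|\le\|SP\|+e\|Z\|$. ∎

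Taking $X=T$, $\alpha=e^2=1/\Lambda$, and $b=2/\Lambda$ gives
$$
\big\|S\,\mathbf 1(T-sD\ge2/\Lambda)\big\|\le2\sqrt{\varepsilon_\Lambda}/\Lambda,\qquad 0\le s\le1.\tag{3.1}
$$

**Lemma 3.2 (Trace norm under a finite-rank perturbation).** *Let $X_0,X_1$ be bounded and self-adjoint, with $\operatorname{rank}(X_1-X_0)\le\varrho$. Let $f$ be continuous, with $f,f'\in L^1(\mathbb R)$ and $f''$ a measure of finite total variation $\|f''\|$. Then*
$$
\|f(X_1)-f(X_0)\|_{\mathfrak S_1}\le\frac\varrho\pi\int_0^\infty\min\Big(\|f''\|,\frac{2\|f'\|_{L^1}}y,\frac{6\|f\|_{L^1}}{y^2}\Big)\,dy .
$$

*Proof.* Let $p_y(x)=\pi^{-1}\operatorname{Im}(x-iy)^{-1}$ be the Poisson kernel. Since $\hat f\in L^1$ and $\int_0^\infty y\xi^2e^{-y|\xi|}dy=1$ for $\xi\ne0$, we have, with uniform convergence,
$$
f=-\int_0^\infty y\,(p_y*f'')\,dy,\qquad p_y*f''=p_y'*f'=p_y''*f .
$$
For real $x$, the resolvents $R_j=(X_j-x-iy)^{-1}$ satisfy $\|R_j-\frac i{2y}\|\le\frac1{2y}$. So $R_1-R_0$ has norm at most $1/y$ and rank at most $\varrho$. Telescoping gives $\|R_1^k-R_0^k\|_{\mathfrak S_1}\le k\varrho y^{-k}$.

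The differences of $p_y$, $p_y'$, and $p_y''$ at $X_1-x$ and $X_0-x$ therefore have trace norms at most $\varrho/(\pi y)$, $2\varrho/(\pi y^2)$, and $6\varrho/(\pi y^3)$. For each $y$, use the best of the three convolutions. ∎

### 3.2 Fixed chemical potential

Set
$$
F(\mu)=\sum_i(\mu-\lambda_i^{(1)})_+-\sum_i(\mu-\lambda_i^{(0)})_+,
$$
where the superscript indicates the operator. Define $F_h(\mu)$ in the same way from the discrete eigenvalues.

**Proposition 3.3 (Cancellation at fixed chemical potential).** *Let $a_1-a_0$ have rank at most $r$, and let $\varepsilon>0$ satisfy $\max_j\varepsilon_\Lambda(A_j)\le\varepsilon\le\Lambda/4$. Then, for $0<\mu\le\Lambda/4$,*
$$
|F(\mu)-F_h(\mu)|\le r\varepsilon\big(4+\log(\Lambda/\varepsilon)\big).
$$

*Proof.* **Step 1: normalization.** Replace $(\Lambda,\varepsilon)$ by $(\theta\Lambda,\theta^2\varepsilon)$ with $\theta=4\mu/\Lambda\le1$. This preserves the hypotheses and does not increase the right-hand side. After scaling the operators, we may thus assume $\mu=1$, $\Lambda=4$, and $\varepsilon\le1$. Put
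$$
\beta^2=\varepsilon/4,\qquad \ell=\log(1/\beta^2)=\log(\Lambda/\varepsilon).
$$
By (2.2), $\|S_j\|^2\le\varepsilon/16+1/4\le1$.

**Step 2: smoothing.** Let $g(x)=x^{-2}\mathbf 1_{x>1}$, so that $F(1)=\Phi_g(T_1)-\Phi_g(T_0)$, and similarly for $F_h(1)$. Let $f$ be the continuous function that equals $g$ outside $[1,1+\beta^2]$ and is affine on this interval. Direct computation gives
$$
0\le f\le1,\quad \|g-f\|_{L^1}\le\beta^2/2,\quad \|f\|_{L^1}\le1,\quad \|f'\|_{L^1}\le2,\quad \|f''\|\le2/\beta^2 .
$$
By (2.3), replacing $g$ by $f$ changes $F(1)-F_h(1)$ by at most $r\beta^2$.

Let $X_j=T_j-sD_j=(1-s)T_j+sT_{jh}$ for $s\in[0,1]$. First-order perturbation theory [16, Chapter VII] gives $\frac d{ds}\Phi_f(X_j)=-\operatorname{Tr}(D_jf(X_j))$. Therefore
$$
|F(1)-F_h(1)|\le r\beta^2+\sup_{0\le s\le1}\big|\operatorname{Tr}(D_1f(X_1))-\operatorname{Tr}(D_0f(X_0))\big|.\tag{3.2}
$$
Both $X_1-X_0$ and $D_1-D_0$ have rank at most $2r$.

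**Step 3: a common small operator.** Fix $s$, and let $P=\mathbf 1(X_0\ge\frac12)$ and $Q=\mathbf 1(X_1\ge1)$. By (3.1), $\|S_0P\|\le\beta$ and $\|S_1Q\|\le\beta$. Set
$$
\widetilde D=PD_0P,\qquad Z=Q(D_1-\widetilde D)Q .
$$
Then $0\le\widetilde D\le\beta^2$ and $-\beta^2\le Z\le\beta^2$. Since $f$ vanishes below $1$,
$$
\operatorname{Tr}(D_1f(X_1))-\operatorname{Tr}(D_0f(X_0))=\operatorname{Tr}\big(\widetilde D\,(f(X_1)-f(X_0))\big)+\operatorname{Tr}(Zf(X_1)).
$$
Lemma 3.2 with $\varrho=2r$ bounds the modulus of the first term by
$$
\beta^2\,\frac{2r}\pi\int_0^\infty\min\Big(\frac2{\beta^2},\frac4y,\frac6{y^2}\Big)dy=\frac{8r\beta^2}\pi\Big(2+\log\frac34+\ell\Big).\tag{3.3}
$$

**Step 4: the remainder.** As $0\le f\le1$, the modulus of the second term is at most $\max(\operatorname{Tr}Z_+,\operatorname{Tr}Z_-)$, where $Z_\pm$ are the positive and negative parts of $Z$.

Let $k\ge0$. Each $u\in\operatorname{Ran}Q$ can be written as $u=X_1^kv$ with $v\in\operatorname{Ran}Q$ and $\|v\|\le\|u\|$. Impose
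$$
(X_1^k-X_0^k)v=0,\qquad (D_1-D_0)u=0 .
$$
These conditions define a subspace of $\operatorname{Ran}Q$ of codimension at most $2r(k+1)$. For a unit vector $u$ in it, $\|P^\perp u\|=\|P^\perp X_0^kv\|\le2^{-k}$. Consequently
$$
|(u,Zu)|=\big|\,\|S_0u\|^2-\|S_0Pu\|^2\big|\le 2\beta\,2^{-k}+4^{-k}.
$$
By the min–max principle, each of $Z_\pm$ has at most $2r(k+1)$ eigenvalues above this number.

Let $k_*$ be the least integer with $2^{-k_*}\le\beta/4$, so that $k_*\le3+\ell/(2\log2)$. Then
$$
\operatorname{Tr}Z_\pm\le2r(k_*+1)\beta^2+2r\sum_{k\ge k_*}\big(2\beta\,2^{-k}+4^{-k}\big)\le2r\beta^2\Big(k_*+\frac{25}{12}\Big).\tag{3.4}
$$
Combining (3.2)–(3.4),
$$
|F(1)-F_h(1)|\le r\beta^2\,(15.6+3.99\,\ell)\le r\varepsilon(4+\ell).\qquad∎
$$

### 3.3 Fixed number of eigenvalues

**Theorem 3.4 (Error cancellation).** *Let $a_1-a_0$ have rank at most $r$. Let $\max_j\lambda_{Nh}^{(j)}\le\Lambda/4$, and let $\varepsilon>0$ satisfy $\max_j\varepsilon_\Lambda(A_j)\le\varepsilon\le\Lambda/4$. Then*
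$$
|\mathrm{Err}|\le r\varepsilon\big(5+\log(\Lambda/\varepsilon)\big).
$$

*Proof.* By (2.2), for both operators,
$$
0\le\lambda_{ih}-\lambda_i\le\varepsilon/15\qquad\text{whenever }\lambda_i\le\Lambda/4.\tag{3.5}
$$
Let $\mu=\lambda_N^{(0)}$ and $\mu_h=\lambda_{Nh}^{(0)}$. Then $E_N(A_1)-E_N(A_0)=-F(\mu)+c$, where
$$
c=\sum_{i\le N}(\lambda_i^{(1)}-\mu)_++\sum_{i>N}(\mu-\lambda_i^{(1)})_+ .
$$
The same identity holds for the discrete quantities, with $F_h(\mu_h)$ and the corresponding sum $c_h$.

By interlacing, only the indices with $|i-N|<r$ contribute to $c$ or $c_h$. If $\lambda_i^{(1)}>\Lambda/4$, then $i>N$ and the $i$-th terms of both sums vanish. Otherwise they differ by at most $\varepsilon/15$, by (3.5). Hence $|c-c_h|\le2r\varepsilon/15$.

Interlacing also shows that $F$ is $r$-Lipschitz, so $|F(\mu)-F(\mu_h)|\le r\varepsilon/15$. Proposition 3.3 at $\mu_h$ completes the proof. ∎

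### 3.4 Sharpness

**Theorem 3.5 (The logarithm is necessary).** *For every $r\ge1$ and $0<t\le1/8$, there is a finite-dimensional problem with a perturbation of rank $r$ such that, with $\Lambda=12$,*
$$
\max_j\lambda^{(j)}_{Nh}\le\frac\Lambda4,\qquad\max_j\varepsilon_\Lambda(A_j)\le100\,t,\qquad|\mathrm{Err}|\ge\frac{r\,t}{30}\log\frac1{2t}.
$$

*Proof.* Taking a direct sum of $r$ copies reduces the claim to $r=1$. On $\mathbb R^{2N}$, let $X$ be diagonal with entries $\pm l/N$, $1\le l\le N$. Let $\phi=(2N)^{-1/2}(1,\dots,1)^T$, and set
$$
\Sigma=2t\,\mathbf 1(X<0),\qquad B_j=3+X-\Sigma+j\phi\phi^T .
$$
Take $\mathcal H=\mathbb R^{2N}\times\mathbb R^{2N}$ and $\mathcal V_h=\mathbb R^{2N}\times\{0\}$, with the quadratic forms
$$
(u,w)\mapsto(B_ju,u)+|\Sigma^{1/2}u-w/\kappa|^2 .
$$
Then $A_{jh}=B_j+\Sigma$, and $T_j\to B_j^{-1}\oplus0$ as $\kappa\to0$. Since $\|B_j^{-1}-(B_j+\Sigma)^{-1}\|\le4t/7$, we have $\varepsilon_\Lambda(A_j)\le100t$ for small $\kappa$.

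Let $X_t=X+t\operatorname{sign}X$ and $e(t)=E_N(X_t+\phi\phi^T)-E_N(X_t)$. Since $X-\Sigma=X_t-t$, we have $\mathrm{Err}\to e(0)-e(t)$ as $\kappa\to0$. By symmetry of the spectrum,
$$
(\phi,(X_t-iy)^{-1}\phi)=ig_t(y),\qquad g_t(y)=\frac1N\sum_{l=1}^N\frac y{(l/N+t)^2+y^2}.
$$
As $g_t(0)=0$, the matrix $X_t+s\phi\phi^T$ is invertible for every $s$, and so has exactly $N$ negative eigenvalues. In particular $\lambda^{(j)}_{Nh}<3$. The identity $|x|-|x'|=\frac1\pi\int_0^\infty\log\frac{x^2+y^2}{x'^2+y^2}\,dy$ and the rank-one determinant formula give
$$
e(t)-e(0)=\frac1{2\pi}\int_0^\infty\log\frac{1+g_0(y)^2}{1+g_t(y)^2}\,dy .
$$
The integrand is nonnegative.

As $N\to\infty$, $g_t(y)\to\arctan\frac{1+t}y-\arctan\frac ty$. For $t\le y\le\frac12$, the limits satisfy $0.3\le g_t\le g_0\le\pi/2$ and
$$
g_0-g_t\ge\arctan(t/y)-ty\ge t/(2y).
$$
The derivative of $\log(1+g^2)$ is at least $\frac12$ on $[0.3,\pi/2]$. By Fatou's lemma, $\liminf_N(e(t)-e(0))\ge\frac t{8\pi}\log\frac1{2t}$. Choose $N$ large and then $\kappa$ small. ∎

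In this example, the discretization closes a gap of width $2t$ at the Fermi level.

## 4 Perturbations of infinite rank

### 4.1 Reduction to finite rank

Assume now that $A_j\ge1$ and
$$
(a_1-a_0)(u,v)=(Ku,JKv),\qquad\|Ku\|\le\tfrac12\|u\|_{a_1}.\tag{4.1}
$$
Here $K$ maps $\mathcal V$ into a Hilbert space on which $J$ is a self-adjoint contraction. Let $\Gamma$ and $\Gamma_h$ denote the projectors $\Gamma_\Lambda$ and $\Gamma_{\Lambda h}$ of $A_1$.

**Theorem 4.1 (Bound in terms of an effective rank).** *Let $\max_j\lambda^{(j)}_{Nh}\le\Lambda/10$, and let $\varepsilon>0$ satisfy $\max_j\varepsilon_\Lambda(A_j)\le\varepsilon\le\Lambda/8$. Let $n$ satisfy $t_n(K\Gamma)\le\varepsilon/(4\Lambda^2)$. Then, for every $m\ge0$,*
$$
|\mathrm{Err}|\le(2n+2m+1)\,\varepsilon\big(5+\log(\Lambda/\varepsilon)\big)+2\,t_m(K\Gamma_h).\tag{4.2}
$$

*Proof.* Note that $\Lambda\ge10$. Put $\tau=\varepsilon/(4\Lambda^2)$ and $\tau_h=t_m(K\Gamma_h)$. Let $P$ project onto the span of the first $n$ left singular vectors of $K\Gamma$ and the first $m$ of $K\Gamma_h$. With $K'=P^\perp K$, we have $\|K'\Gamma\|_{\mathfrak S_2}^2\le\tau$ and $\|K'\Gamma_h\|^2_{\mathfrak S_2}\le\tau_h$. Define
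$$
\tilde a(u,v)=a_1(u,v)-(K'u,JK'v).
$$
Then $\frac34a_1\le\tilde a\le\frac54a_1$. Moreover, $\tilde a-a_0$ has rank at most $2(n+m)$, because $J-P^\perp JP^\perp$ does.

**Step 1: energies.** Using the first $N$ eigenvectors of $A_1$ as trial vectors gives $E_N(\tilde A)\le E_N(A_1)+\tau$. Conversely,
$$
\tilde a(u,u)\ge\|\Gamma u\|_{a_1}^2+\tfrac12\|\Gamma^\perp u\|_{a_1}^2-2\|K'\Gamma u\|^2 .
$$
The first two terms define an operator with the same first $N$ eigenvalues as $A_1$, since $\lambda_N^{(1)}\le\Lambda/2$. The last term comes from a nonnegative operator of trace at most $2\tau$. Thus $|E_N(\tilde A)-E_N(A_1)|\le2\tau$. The same argument in $\mathcal V_h$ gives $|E_{Nh}(\tilde A)-E_{Nh}(A_1)|\le2\tau_h$.

**Step 2: low-energy states of $\tilde A$.** Let $\mathcal E=\operatorname{Ran}\mathbf 1(\tilde A\le\Lambda/2)$, and let $z$ be the norm of $\Gamma^\perp:(\mathcal E,\|\cdot\|)\to(\mathcal V,\|\cdot\|_{a_1})$. For a unit vector $u\in\mathcal E$, set $v=\Gamma^\perp u$. Since $\tilde Au\in\mathcal E$,
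$$
\|v\|_{a_1}^2=(\Gamma^\perp\tilde Au,v)+(K'u,JK'v)\le\frac z2\|v\|_{a_1}+\Big(\sqrt\tau+\frac12\|v\|_{a_1}\Big)\frac12\|v\|_{a_1}.
$$
Hence $z\le2\sqrt\tau$, and $\|K'u\|\le\sqrt\tau+z/2\le2\sqrt\tau$.

Now let $f\in\mathcal E$ be a unit vector and $u=\tilde A^{-1}f$, so that $\|u\|\le4/3$. From $a_1(u-T_1f,\cdot)=(K'u,JK'\cdot)$, we get $\|u-T_1f\|_{a_1}\le\frac43\sqrt\tau$. By (2.2), $\|S_1f\|\le(\sqrt\varepsilon+z)/\Lambda$. So (2.1) yields
$$
\min_{v\in\mathcal V_h}\|u-v\|_{\tilde a}\le\sqrt{\tfrac54}\,\Big(1+\frac1\Lambda+\frac23\Big)\frac{\sqrt\varepsilon}\Lambda\le\frac{2\sqrt\varepsilon}\Lambda .
$$
This means that $\varepsilon_{\Lambda/2}(\tilde A)\le\varepsilon$.

**Step 3: conclusion.** We also have $\varepsilon_{\Lambda/2}(A_0)\le\varepsilon$ and $\lambda_{Nh}(\tilde A)\le\Lambda/8$. Apply Theorem 3.4 to $(A_0,\tilde A)$ with the cutoff $\Lambda/2$, and add the errors $2\tau\le\varepsilon$ and $2\tau_h$ from Step 1. ∎

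### 4.2 Local potentials

Let $\Omega$ be either a bounded open subset of $\mathbb R^d$, with $\mathcal V=H_0^1(\Omega)$, or a torus of side $L\ge1$, with $\mathcal V=H^1(\Omega)$. In the first case, functions are extended by zero. Let $A_j=-\Delta+V_j$ and $W=V_1-V_0$.

**Assumption 4.2 (Local change of potential).** *The function $W$ vanishes outside a cube of side $R$. For all $u\in\mathcal V$,*
$$
\tfrac12\|\nabla u\|^2+\|u\|^2\le a_j(u,u),\qquad\int|V_j|u^2\le C_V\|u\|_{H^1}^2,\qquad\int|W|u^2\le\tfrac14a_1(u,u).
$$

Adding the same constant to $V_0$ and $V_1$ does not change $\mathrm{Err}$. After such a shift, the inequalities hold whenever the $L^s$ norms of the $V_j$ on unit cubes are bounded, for some $s>\max(1,d/2)$. The shift depends only on $d$, $s$, and this bound. In particular, Coulomb singularities are allowed in dimension three. Condition (4.1) holds with $K=|W|^{1/2}$ and $J=\operatorname{sign}W$.

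**Lemma 4.3 (Effective rank of a local potential).** *Let Assumption 4.2 hold and let $\Lambda\ge1$. Set $n_k=(k+1)\lceil3R\sqrt\Lambda+6k+2\rceil^d$. Then*
$$
t_{n_k}(K\Gamma)\le\frac\Lambda2\sum_{l\ge k}n_{l+1}9^{-l}.\tag{4.3}
$$
*In particular, $t_n(K\Gamma)\le\tau$ for some $n\le C\log^{d+1}(2+1/\tau)$, with $C=C(d,R,\Lambda)$.*

*Proof.* Choose a grid of cubic cells of side $b$ with $\frac13\le b\sqrt\Lambda\le\frac12$. On the torus, take $b$ dividing $L$. Let $Q_0$ be the union of the cells meeting the cube of Assumption 4.2. Obtain $Q_{i+1}$ from $Q_i$ by adding three layers of cells. Let $0\le\chi_i\le1$ equal $1$ on $Q_i$ and vanish outside $Q_{i+1}$, with $|\nabla\chi_i|^2\le\Lambda$. For $v\in\operatorname{Ran}\Gamma$,
$$
\begin{aligned}
a_1(\chi_iv,\chi_iv)&=(A_1v,\chi_i^2v)+\big\||\nabla\chi_i|v\big\|^2\\
&\le2\Lambda\max\big(\|v\|_{L^2(Q_{i+1})},\|A_1v/\Lambda\|_{L^2(Q_{i+1})}\big)^2 .
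\end{aligned}\tag{4.4}
$$

For $u\in\operatorname{Ran}\Gamma$, set $u_l=(A_1/\Lambda)^lu$ and $M_i=\max_{l\le i}\|u_l\|_{L^2(Q_i)}$. Require $u_0,\dots,u_k$ to have mean zero on every cell of $Q_k$. This imposes at most $n_k$ linear conditions.

For $l\le i\le k$, the Poincaré inequality on the cells and (4.4) give
$$
\|u_l\|_{L^2(Q_i)}\le\frac b\pi\|\nabla u_l\|_{L^2(Q_i)}\le\frac{2b\sqrt\Lambda}\pi M_{i+1}\le\frac13M_{i+1}.
$$
Since $M_{k+1}\le\|u\|$, we obtain $M_1\le3^{-k}\|u\|$. Finally,
$$
\|Ku\|^2\le\tfrac14a_1(\chi_0u,\chi_0u)\le\tfrac\Lambda2\,9^{-k}\|u\|^2 .
$$
Thus $s_i(K\Gamma)^2\le\frac\Lambda29^{-k}$ for $i>n_k$, and (4.3) follows by summation. ∎

## 5 Guaranteed and computable *a posteriori* error estimates

It remains to bound $\varepsilon_\Lambda$ by computed quantities. For each $i$ with $\lambda_{ih}\le2\Lambda$, define the residual
$$
\mathrm{Res}_i(v)=\lambda_{ih}(\varphi_{ih},v)-a(\varphi_{ih},v),\qquad v\in\mathcal V .
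$$
Let $\mathbf G$ be the Gram matrix of the functionals $\lambda_{ih}^{-1}\mathrm{Res}_i$ in the dual of $(\mathcal V,\|\cdot\|_a)$, and set
$$
\eta(A)^2=\Lambda^2\,\lambda_{\max}(\mathbf G).
$$
Up to the weights, the estimator of [7] is built on the *trace* of such a matrix. For energy differences, its *largest eigenvalue* suffices.

Let $C_h$ be a constant for the source problems, such that $\|T_jf-T_{jh}f\|_{a_j}\le C_h\|f\|$ for all $f$ and both $j$.

**Theorem 5.1 (Guaranteed bounds for energy differences).** *Suppose that $2\Lambda C_h^2<1$. Then, for each of the two operators,*
$$
\varepsilon_\Lambda\le\frac{\eta^2}{(1-2\Lambda C_h^2)^2},\qquad\eta^2\le\frac14\,\varepsilon_{4\Lambda}.\tag{5.1}
$$
*Consequently, in Theorems 3.4 and 4.1, the hypothesis $\max_j\varepsilon_\Lambda(A_j)\le\varepsilon$ may be replaced by*
$$
\max_j\eta(A_j)^2\le(1-2\Lambda C_h^2)^2\,\varepsilon .
$$

*Proof.* The functional $\lambda_{ih}^{-1}\mathrm{Res}_i$ has Riesz representative $(T-T_h)\varphi_{ih}$. By (2.1), $\eta=\Lambda\|S\,\mathbf 1(T_h\ge1/(2\Lambda))\|$.

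For the first inequality, apply Lemma 3.1 with $X=T_h$, $Y=T$, $\alpha=1/(2\Lambda)$, $b=1/\Lambda$, and $e=C_h$. The second is (3.1) with $s=1$ and $4\Lambda$ in place of $\Lambda$. ∎

The condition on $C_h$ only asks that the discretization resolve the energy $\Lambda$. It does not involve the spacing of the eigenvalues. In (4.2), the integer $n$ is explicit by (4.3), and $t_m(K\Gamma_h)$ is a sum of eigenvalues of the matrix $\big(\int|W|\varphi_{ih}\varphi_{kh}\big)_{ik}$.

**Remark 5.2 (Evaluation of the bounds).** Let $V\ge1$ be bounded. The matrix $\mathbf G$ may be replaced by any matrix that dominates it.

- For planewaves with wavenumbers $|k|\le k_c$, one can use the Gram matrix in $H^{-1}$, whose inner product is diagonal in Fourier space. Since $\|\Delta Tf\|\le(1+\|V\|_\infty)\|f\|$, one can take $C_h^2=(1+\|V\|_\infty)^2(k_c^{-2}+\|V\|_\infty k_c^{-4})$.
- For finite elements, choose fields $\sigma_i\in H(\operatorname{div},\Omega)$, for instance equilibrated fluxes as in [7]. By Green's formula, $\mathbf G$ is dominated by the $L^2$ Gram matrix of the pairs $\lambda_{ih}^{-1}\big(\nabla\varphi_{ih}+\sigma_i,\ (\lambda_{ih}-V)\varphi_{ih}-\nabla\cdot\sigma_i\big)$. On a torus or a convex domain, $C_h$ follows from explicit interpolation constants. See [18] for the Laplacian on nonconvex polygons.

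**Remark 5.3 (Forces and local densities).** Let $\gamma$ be the projector on any choice of the first $N$ eigenvectors of $A_0$. For $t>0$, the variational principle gives
$$
\frac{E_N(A_0+tW)-E_N(A_0)}t\le\operatorname{Tr}(W\gamma)\le\frac{E_N(A_0)-E_N(A_0-tW)}t .
$$
Our bounds therefore also give guaranteed enclosures of $\operatorname{Tr}(W\gamma)$, even if the Fermi level is degenerate.

## 6 Convergence rates uniform in the size of the system

### 6.1 Finite element discretization

Let $\mathcal V_h$ consist of the continuous piecewise polynomials of degree $p$ in $\mathcal V$, on a shape-regular simplicial mesh of size $h\le1$. The mesh may be graded.

**Theorem 6.1 (Finite elements).** *Let Assumption 4.2 hold, and let $\Lambda$ and $\varepsilon$ be as in Theorem 4.1. Then*
$$
|\mathrm{Err}|\le C\,\varepsilon\log^{d+2}(\Lambda/\varepsilon),
$$
*where $C$ depends only on $d$, $p$, $R$, $\Lambda$, $C_V$, and the shape regularity.*

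*Proof.* By Theorem 4.1 and Lemma 4.3, it suffices to show that $t_m(K\Gamma_h)\le\varepsilon$ for some $m\le C\log^{d+1}(\Lambda/\varepsilon)$. We adapt the proof of Lemma 4.3, in the manner of interior estimates [19].

Let $I_h$ be the Lagrange interpolant, and let $0\le\chi\le1$ satisfy $|\nabla\chi|\le1/\ell$, with $\ell\ge1$. For $v\in\mathcal V_h$, put $e=\chi^2v-I_h(\chi^2v)$. On an element $\omega$, subtracting from $\chi^2$ one of its values does not change $e$. Inverse inequalities then give
$$
\|e\|_{H^1(\omega)}\le C\ell^{-1}\|v\|_{H^1(\omega)},\qquad\|I_h(\chi^2v)\|_{L^2(\omega)}\le C\|v\|_{L^2(\omega)}.
$$

Take a grid of side $b$ and define $Q_0$ as before. Let $Q_{i+1}$ be the union of the cells meeting the $(\ell+2)$-neighborhood of $Q_i$. Choose $\chi=1$ on $Q_i$, vanishing at distance $\ell$ from it. We have
$$
a_1(\chi v,\chi v)=(A_{1h}v,I_h(\chi^2v))+a_1(v,e)+\big\||\nabla\chi|v\big\|^2 .
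$$
In $a_1(v,e)$, we may multiply $v$ by a $1$-Lipschitz cutoff that equals $1$ on the support of $e$ and vanishes outside $Q_{i+1}$. Assumption 4.2 then gives
$$
\|v\|^2_{H^1(Q_i)}\le C\ell^{-1}\|v\|_{H^1(Q_{i+1})}^2+C\|A_{1h}v\|_{L^2(Q_{i+1})}\|v\|_{L^2(Q_{i+1})}.
$$

For $u\in\operatorname{Ran}\Gamma_h$, set $u_l=(A_{1h}/\Lambda)^lu$ and $M_i=\max_{l\le i}\|u_l\|_{H^1(Q_i)}$. Require $u_0,\dots,u_k$ to have mean zero on the cells of $Q_{k+1}$. By the Poincaré inequality,
$$
M_i^2\le C(\ell^{-1}+\Lambda b)\,M_{i+1}^2,\qquad i\le k .
$$
Fix $\ell$ large and $b$ small, so that the factor is at most $1/9$. Since $M_{k+1}\le C\|u\|$ and $\|Ku\|\le CM_1$, we obtain $\|Ku\|\le C3^{-k}\|u\|$ under at most $C(k+1)^{d+1}$ linear conditions. Summation gives the claim. ∎

Consider now a torus, with $N\le\bar\rho L^d$ and $V_j$ bounded in $W^{p-1,\infty}$. Then $\lambda_N^{(j)}$ is bounded independently of $L$, so we can fix $\Lambda\ge11\max_j\lambda_N^{(j)}$. Iterating $-\Delta u=Au-Vu$ gives $\|u\|_{H^{p+1}}\le C\|u\|$ on $\operatorname{Ran}\Gamma_\Lambda$, uniformly in $L$. Hence $\varepsilon_\Lambda\le Ch^{2p}$. By (2.2), the hypotheses of Theorem 6.1 hold for $h\le h_0$, with $h_0$ independent of $L$ and $N$. This proves (1.2).

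### 6.2 Planewave discretization

Let $\Omega$ be a torus of side $L\ge1$, and let $\mathcal V_h$ be the space of real trigonometric polynomials with wavenumbers $|k|\le k_c$.

**Theorem 6.2 (Planewaves).** *Let $d\le3$ and $N\le\bar\rho L^d$. Let $\|V_j\|_{W^{q,\infty}}\le M$ for an integer $q\ge0$, and let $V_1-V_0$ vanish outside a cube of side $R$. Then*
$$
|\mathrm{Err}|\le C\,k_c^{-2q-2}\log^{d+2}k_c\qquad\text{for }k_c\ge k_0,
$$
*where $C$ and $k_0$ depend only on $d$, $q$, $M$, $R$, and $\bar\rho$.*

*Proof.* Shift the potentials so that $V_j\ge1+4|W|$, and fix $\Lambda$ as above. Let $\Pi$ be the $L^2$ projector onto $\mathcal V_h$. It has norm one in every $H^s$. Iterating $-\Delta u=Au-Vu$ or $-\Delta u=A_hu-\Pi Vu$ gives
$$
\|u\|_{H^{q+2}}\le C\|u\|\qquad\text{on }\operatorname{Ran}\Gamma_\Lambda\text{ and on }\operatorname{Ran}\Gamma_{\Lambda h}.\tag{6.1}
$$
So we can take $\varepsilon=Ck_c^{-2q-2}$ in Theorem 4.1.

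Let $\Gamma'=\mathbf 1(A_1\le2\Lambda)$ and $Y=\Gamma'^\perp\Gamma_h$. Appendix A proves that
$$
\|Y\|_{L^2\to L^\infty}\le Ck_c^{-q-1}.\tag{6.2}
$$
Thus $\|KY\|_{\mathfrak S_2}^2\le\|W\|_{L^1}\|Y\|^2_{L^2\to L^\infty}\le C\varepsilon$. As $K\Gamma_h=K\Gamma'\Gamma_h+KY$,
$$
t_m(K\Gamma_h)\le2t_m(K\Gamma')+C\varepsilon .
$$
By Lemma 4.3, at the cutoffs $\Lambda$ and $2\Lambda$, we can take $n,m\le C\log^{d+1}k_c$ in (4.2). ∎

### 6.3 An embedded Kohn–Sham model

Keep the planewave setting, with $d=3$ and $1\le V_0\in L^\infty$. The electrons now interact inside a cube $B$ of side $R\le L$, through
$$
\mathcal G(\rho)=\int_BU\rho+\frac12\iint_{B\times B}\frac{\rho(x)\rho(y)}{|x-y|}\,dx\,dy+\int_Be_{\rm xc}(\rho).
$$
Here $U\in L^\infty(B)$ and $e_{\rm xc}\in C^1([0,\infty))$, with $e_{\rm xc}(0)=0$ and $|e_{\rm xc}'(t)|\le C_{\rm xc}(1+t^{1/3})$. No convexity is assumed, so the local density approximation of exchange is included.

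Let $\mathcal K$ be the set of operators $0\le\gamma\le1$ with trace $N$ and finite kinetic energy. Let $\mathcal K_h$ be the subset of those with range in $\mathcal V_h$. Denote the density of $\gamma$ by $\rho_\gamma$, and set
$$
I=\min_{\gamma\in\mathcal K}\{\operatorname{Tr}(A_0\gamma)+\mathcal G(\rho_\gamma)\},\qquad I_h=\min_{\gamma\in\mathcal K_h}\{\operatorname{Tr}(A_0\gamma)+\mathcal G(\rho_\gamma)\}.
$$
These global minima are attained, by the direct method. A *ground state* of $A_0+W$ is a minimizer of $\operatorname{Tr}((A_0+W)\gamma)$ over $\mathcal K$, or over $\mathcal K_h$ in the discrete case.

**Theorem 6.3 (Self-consistent defects).** *If $N\le\bar\rho L^3$, then*
$$
\big|\,[I_h-E_{Nh}(A_0)]-[I-E_N(A_0)]\,\big|\le Ck_c^{-2}\log^5k_c\qquad\text{for }k_c\ge k_0,
$$
*where $C$ and $k_0$ depend only on $\|V_0\|_\infty$, $\|U\|_\infty$, $C_{\rm xc}$, $R$, and $\bar\rho$.*

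*Proof.* Steps 1 and 2 apply equally to the exact problem and, for $k_c\ge k_0$, to the discrete one.

**Step 1: densities of ground states.** Suppose that $W$ is supported in $B$ and bounded in $L^2$ by a given constant. The inequality $\|u\|_\infty\le\theta\|\Delta u\|+C_\theta\|u\|$ holds for every $\theta>0$, uniformly in $L$. It shows that the first $N$ eigenvalues of $A_0+W$ are uniformly bounded. It also shows that $\|u\|_\infty\le C\|u\|$ on any spectral subspace of bounded energy. The corresponding projector therefore has density at most $C^2$, and so does every ground state.

**Step 2: minimizers have bounded potentials.** Let $\mu$ be the $N$-th eigenvalue of $A_0$, and let $P$ be the spectral projector on the energies up to $2\mu$. For $Y\ge0$ supported in $B$,
$$
A_0-\mu-Y\ge P(A_0-\mu-2Y)P+P^\perp(\tfrac12A_0-2Y)P^\perp .
$$
We use Step 1 and the Lieb–Thirring inequality $\operatorname{Tr}(1-\Delta-Y)_-\le C\int Y^{5/2}$ [17]. Its Birman–Schwinger proof gives a constant independent of $L\ge1$. For every admissible $\gamma$, we obtain
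$$
\operatorname{Tr}(A_0\gamma)-E_N(A_0)\ge\int Y\rho_\gamma-C\int(Y+Y^{5/2}).
$$
With $Y=\theta\rho_\gamma^{2/3}\mathbf 1_B$ and $\theta$ small, the right-hand side is at least $c\int_B\rho_\gamma^{5/3}-C$.

Also $\mathcal G(\rho)\ge-C-C\int_B\rho^{4/3}$. Comparison with a ground state of $A_0$ shows that the density $\rho^*$ of a minimizer $\gamma^*$ is bounded in $L^{5/3}(B)$. Hence $W^*=\mathcal G'(\rho^*)$ is bounded in $L^2$. By first-order optimality on the convex admissible set, $\gamma^*$ is a ground state of $A_0+W^*$. Step 1 now gives $\rho^*\le C$. Therefore $|W^*|\le M$ for a uniform constant $M\ge1$.

**Step 3: transfer of a minimizer.** Let $\mathcal W$ be the set of potentials supported in $B$ with $|W|\le2M$, and let $e_0=E_{Nh}(A_0)-E_N(A_0)$. By Theorem 6.2 with $q=0$,
$$
|E_{Nh}(A_0+W)-E_N(A_0+W)-e_0|\le\delta:=Ck_c^{-2}\log^5k_c\qquad\text{for all }W\in\mathcal W .
$$
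Let $\gamma^*$ be an exact minimizer. The set $\mathcal W$ is convex and weak-$*$ compact, so the minimax theorem [11] gives
$$
\begin{aligned}
\min_{\gamma\in\mathcal K_h}\big\{\operatorname{Tr}(A_0\gamma)+2M\|\rho_\gamma-\rho^*\|_{L^1(B)}\big\}&=\max_{W\in\mathcal W}\Big\{E_{Nh}(A_0+W)-\int W\rho^*\Big\}\\
&\le\operatorname{Tr}(A_0\gamma^*)+e_0+\delta .
\end{aligned}
$$
A minimizer $\gamma'$ on the left and a maximizer $W'$ on the right form a saddle point. Thus $\gamma'$ is a discrete ground state of $A_0+W'$, and its density $\rho'$ is bounded by Step 1. Moreover,
$$
\operatorname{Tr}(A_0\gamma')+M\|\rho'-\rho^*\|_{L^1(B)}\ge E_{Nh}(A_0+W^*)-\int W^*\rho^*\ge\operatorname{Tr}(A_0\gamma^*)+e_0-\delta .
$$
Subtracting the two estimates gives $\|\rho'-\rho^*\|_{L^1(B)}\le2\delta/M$.

On bounded densities, $\mathcal G$ is Lipschitz for the $L^1(B)$ norm. Hence
$$
I_h\le\operatorname{Tr}(A_0\gamma')+\mathcal G(\rho')\le I+e_0+C\delta .
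$$
Exchanging the roles of $\mathcal K$ and $\mathcal K_h$ gives $I\le I_h-e_0+C\delta$. ∎

## 7 Conclusion

When two configurations differ locally and share a conforming discretization, the error on their energy difference is controlled by the worst approximation error of a single low-energy state, up to logarithms. Neither the number of electrons nor the gap enters the bound.

The results have three limitations. First, the host is not self-consistent: Theorem 6.3 allows interactions only in a bounded region, and we make no claim for a Kohn–Sham model that is self-consistent everywhere. Second, sharpness is proved for finite-rank perturbations, and the power $d+2$ of the logarithm for local potentials is probably not optimal. Third, the explicit rank in Lemma 4.3 is very pessimistic in dimension three, so the computable bound for local potentials will need a sharper count to be of practical use.

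## Appendix A. Proof of (6.2)

Write $A=A_1$ and $V=V_1$, and set $\mathcal R=\Pi^\perp V\Gamma_h$. By (6.1), $\|\mathcal R\|\le Ck_c^{-q}$. Since $T\le(1-\Delta)^{-1}$, we also have $\|T^{1/2}\mathcal R\|\le Ck_c^{-q-1}$.

From $A\Gamma_h=A_h\Gamma_h+\mathcal R$, we obtain
$$
AY=YA_h\Gamma_h+\Gamma'^\perp\mathcal R .
$$
Applying $T$ gives $\|Y\|\le\frac12\|Y\|+\|T\mathcal R\|$, so $\|Y\|\le Ck_c^{-q-1}$. Therefore
$$
(1-\Delta)Y=\mathcal R+Z,\qquad Z=YA_h\Gamma_h-\Gamma'\mathcal R+(1-V)Y,\qquad\|Z\|\le Ck_c^{-q-1}.
$$
For $d\le3$, the operator $(1-\Delta)^{-1}$ maps $L^2$ to $L^\infty$, uniformly in $L\ge1$. It remains to estimate $(1-\Delta)^{-1}\Pi^\perp w$ in $L^\infty$, where $w=Vu$ and $u\in\operatorname{Ran}\Gamma_h$ is a unit vector. By (6.1), $\|\partial^\alpha w\|_\infty\le C$ for $|\alpha|\le q$.

Let $\psi(k)=\psi_0(|k|-k_c)$, where $0\le\psi_0\le1$ is smooth, vanishes on $(-\infty,0]$, and equals $1$ on $[1,\infty)$. We split the symbol of $\Pi^\perp$ into $\psi$ and a remainder supported in the shell $k_c<|k|<k_c+1$.

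The shell contains at most $CL^dk_c^{d-1}$ wavevectors. By the Cauchy–Schwarz inequality, its contribution is at most
$$
Ck_c^{(d-1)/2-2}\|\Pi^\perp w\|\le Ck_c^{-q-1}.
$$

For the smooth part, expand $(1+|k|^2)^q=\sum_{|\alpha|\le q}c_\alpha k^{2\alpha}$. Then
$$
\frac{\psi(k)}{1+|k|^2}=\sum_{|\alpha|\le q}c_\alpha m_\alpha(k)k^\alpha,\qquad m_\alpha(k)=\frac{\psi(k)k^\alpha}{(1+|k|^2)^{q+1}} .
$$
In $L^2(\mathbb R^d)$, we have
$$
\|m_\alpha\|\le Ck_c^{d/2-q-2},\qquad\|\nabla m_\alpha\|+\|\nabla^2m_\alpha\|\le Ck_c^{(d-1)/2-q-2}.
$$
Apply the Cauchy–Schwarz inequality to the inverse Fourier transform $\check m_\alpha$, with the weight $1+|x|^2$ if $d\le2$ and $|x|+|x|^2$ if $d=3$. The reciprocal of the weight is square integrable, so $\|\check m_\alpha\|_{L^1(\mathbb R^d)}\le Ck_c^{-q-1}$.

On the torus, $m_\alpha$ acts by convolution with the periodization of $\check m_\alpha$. The smooth part is thus bounded by $Ck_c^{-q-1}\sum_{|\alpha|\le q}\|\partial^\alpha w\|_\infty$, which proves (6.2). ∎

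## References

[1] A. B. Aleksandrov and V. V. Peller, *Functions of operators under perturbations of class $S_p$*, J. Funct. Anal., 258 (2010).

[2] S. Arunachalam, S. Bravyi, A. Chowdhury, A. Dutt, A. Gheorghiu, and Z. Li, *Quantum impurity models: easy at equilibrium, universal in motion*, arXiv:2610.02130.

[3] B. Beckermann and A. Townsend, *On the singular values of matrices with displacement structure*, SIAM J. Matrix Anal. Appl., 38 (2017).

[4] A. Bordignon, E. Cancès, G. Dusson, G. Kemlin, R. A. Lainez Reyes, and B. Stamm, *Fully guaranteed and computable error bounds on the energy for periodic Kohn–Sham equations with convex density functionals*, SIAM J. Sci. Comput., 47 (2025).

[5] S. Bravyi and D. Gosset, *Complexity of quantum impurity problems*, Comm. Math. Phys., 356 (2017).

[6] E. Cancès and G. Dusson, *Discretization error cancellation in electronic structure calculation: a quantitative study*, arXiv:1701.04643.

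[7] E. Cancès, G. Dusson, Y. Maday, B. Stamm, and M. Vohralík, *Guaranteed a posteriori bounds for eigenvalues and eigenvectors: multiplicities and clusters*, Math. Comp., 89 (2020); arXiv:2008.04140.

[8] H. Chen, J. Lu, and C. Ortner, *Thermodynamic limit of crystal defects with finite temperature tight binding*, Arch. Ration. Mech. Anal., 230 (2018).

[9] C. Davis and W. M. Kahan, *The rotation of eigenvectors by a perturbation. III*, SIAM J. Numer. Anal., 7 (1970).

[10] M.-S. Dupuy, *Discretization error cancellation in the plane-wave approximation of periodic Hamiltonians with Coulomb singularities*, arXiv:1810.01329.

[11] K. Fan, *Minimax theorems*, Proc. Nat. Acad. Sci. U.S.A., 39 (1953).

[12] L. Grubišić and J. S. Ovall, *On estimators for eigenvalue/eigenvector approximations*, Math. Comp., 78 (2009).

[13] M. F. Herbst, A. Levitt, and E. Cancès, *A posteriori error estimation for the non-self-consistent Kohn–Sham equations*, Faraday Discuss., 224 (2020).

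[14] D. Hundertmark, R. Killip, S. Nakamura, P. Stollmann, and I. Veselić, *Bounds on the spectral shift function and the density of states*, Comm. Math. Phys., 262 (2006).

[15] J. Jiang, N. Ju, O. Parekh, C. Rayudu, and A. Zhao, *Polynomial-time classical and quantum simulation of quantum impurity models*, arXiv:2610.02167.

[16] T. Kato, *Perturbation Theory for Linear Operators*, 2nd ed., Springer, 1976.

[17] E. H. Lieb and W. Thirring, *Inequalities for the moments of the eigenvalues of the Schrödinger Hamiltonian and their relation to Sobolev inequalities*, in Studies in Mathematical Physics, Princeton University Press, 1976.

[18] X. Liu and S. Oishi, *Verified eigenvalue evaluation for the Laplacian over polygonal domains of arbitrary shape*, SIAM J. Numer. Anal., 51 (2013).

[19] J. A. Nitsche and A. H. Schatz, *Interior estimates for Ritz–Galerkin methods*, Math. Comp., 28 (1974).

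[20] C. Ortner and J. Thomas, *Point defects in tight binding models for insulators*, arXiv:2004.05356.
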